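# Hamilton's gradient estimate on RCD spaces by rescaling time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Jiang and Zhang that Hamilton's gradient estimate holds on $RCD^*(K,\infty)$ spaces. We compare the solution with one explicit supersolution, and curvature enters only through the gradient bound in the definition of these spaces. No form of Bochner's inequality is used. The same construction gives their second theorem, the monotonicity of Ni's entropy.

## 1. Statement and background

Let $(X,d)$ be a complete separable metric space, and let $\mu$ be a Borel measure of full support that is finite on bounded sets. Assume that $W^{1,2}=W^{1,2}(X)$ is a Hilbert space. Write
$$\Gamma(a,b)=\langle\nabla a,\nabla b\rangle,\qquad \Gamma(a)=|\nabla a|^2 .$$
Let $\Delta$ be the Laplacian, with domain $D(\Delta)\subset L^2$, and let $H_t=e^{t\Delta}$. As in [JZ], the solution of the heat equation with initial value $u_0$ is $H_tu_0$.

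We use the definition of $RCD^*(K,\infty)$ in [JZ, Definition 2.7]. It consists of a volume growth bound, which we do not need, and two further conditions.

**(G)** For $a\in W^{1,2}$ and $h>0$, one has $\Gamma(H_ha)\le e^{-2Kh}H_h\Gamma(a)$ a.e.

**(SL)** Every $a\in W^{1,2}\cap L^\infty$ with $\Gamma(a)\le1$ has a $1$-Lipschitz representative.

**Theorem 1.** *Assume (G) and (SL) for some $K\in\mathbb R$, and put $I(t)=\int_0^te^{2Ks}\,ds$. Let $u_0$ be measurable with $0\le u_0\le M$. Let $t>0$, and suppose that $u=H_tu_0$ is not a.e. zero. Then $u$ has a positive Lipschitz representative, and*
$$I(t)\,|\nabla\log u|^2\le\log(M/u)\qquad\mu\text{-a.e.}\tag{1}$$

For $K\le0$, the inequality $e^{-2Kt}\ge1-2Kt$ gives $I(t)\ge t/(1-2Kt)$. Hence
$$t\,|\nabla\log u|^2\le(1-2Kt)\log(M/u).$$
This is the main theorem of Jiang and Zhang [JZ, Theorem 1.2]. They assume in addition that $X$ is proper and that $u_0\in L^q$ for some finite $q$.

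### Previous proofs

The estimate is due to Hamilton [Ha] on closed manifolds and to Kotschwar [Ko] on complete ones. For the constant $I(t)$ on manifolds see [LiX], and for a smooth proof by duality see [GoT]. These arguments rest on Bochner's formula. On RCD spaces I know of two routes.

1. **Hamilton's computation.** Jiang and Zhang use Savaré's self-improved, measure-valued Bochner inequality [Sa], a Leibniz rule for measure-valued Laplacians, and a weighted integral maximum principle. Gigli and Tamanini give a shorter version on compact spaces, again with Bochner's inequality [GT1, §4.2]. They also observe that properness is unnecessary [GT2, Theorem 3.2].

2. **Semigroup interpolation.** The shortest route first upgrades (G) to Savaré's bound $|\nabla H_ha|\le e^{-Kh}H_h|\nabla a|$ [Sa, Corollary 3.5]. Interpolation then gives the reverse logarithmic Sobolev inequality ([BL], [BGL, §5.5]; see [BY] for Dirichlet spaces) or Wang's Harnack inequality [LiH]. Either one implies (1). Most of the work lies in Savaré's theorem. It requires an algebra of test functions, Sobolev regularity of $|\nabla a|^2$, a measure-valued $\Gamma_2$ operator, and Bakry's self-improvement argument.

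### What is new

Inequality (1) is thus known, and the contribution here is the proof. It uses only the tools of the final interpolation step of route 2, namely the product rule, the chain rule and approximation of the data. Savaré's theorem is not needed, nor is any weak Bochner inequality. We never differentiate $|\nabla\log u|^2$, in space or in time.

Here is the idea for $K=0$ and $M=1$. The function $w=\log u$ solves $\partial_sw=\Delta w+|\nabla w|^2$. For $0<\lambda<1$, condition (G) shows at once that
$$z_s=\lambda H_{(1-\lambda)s}\,w_{\lambda s}$$
is a supersolution of the same equation. Since $z_0=\lambda w_0\ge w_0$, we get $z_t\ge w_t$, with equality at $\lambda=1$. Differentiating at $\lambda=1$ gives $w_t+t|\nabla w_t|^2\le0$, which is Hamilton's estimate.

To my knowledge this proof is new, but its ingredients have precedents. Comparing a solution with a rescaled copy and differentiating in the scale is the method of Bénilan and Crandall [BC]. Aoki et al. [A+] build supersolutions from the semigroup to prove hypercontractivity, using the stronger gradient bound of route 2. In the smooth setting, the comparison in Step 2 below is a limiting case of local reverse hypercontractivity [BBG, Theorem 3.1(iv)], which is derived there from the local logarithmic Sobolev inequality. None of these results is used here.

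## 2. The product rule and the chain rule

We take for granted only the following facts, which involve no curvature assumption (see [AGS, Gi]).

- $\Gamma$ obeys the first-order chain and Leibniz rules, and $|\nabla a|\le\operatorname{Lip}(a)$.
- $H_t$ is a self-adjoint, strongly continuous semigroup on $L^2$. It preserves positivity and extends to a contraction of each $L^p$, where the extension to $L^\infty$ is by duality with $L^1$. In particular, for a constant $k\ge0$, the bound $a\ge-k$ implies $H_ta\ge-k$.

Subscripts denote time. All time derivatives are taken in $L^2$, and $\Box=\partial_s-\Delta$.

**Product rule.** If $a_s$ is differentiable with values in $D(\Delta)$, and $h(s)\ge0$ is differentiable, then
$$\partial_s\big(H_{h(s)}a_s\big)=H_{h(s)}\big(\partial_sa_s+h'(s)\Delta a_s\big).\tag{2}$$
To see this, split the increment as $H_{h(\sigma)}(a_\sigma-a_s)+(H_{h(\sigma)}-H_{h(s)})a_s$ and divide by $\sigma-s$. The same argument applies to one-sided derivatives and at points where $h(s)=0$.

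Call a curve $(a_s)_{s\ge0}$ *regular* if

- it is continuous in $L^2$ and bounded in $L^\infty$, and
- at each $s>0$ it is differentiable, with $a_s\in D(\Delta)$ and $\Gamma(a_s)\in L^\infty$.

If $f$ is Lipschitz with bounded support, then $H_sf$ is regular, by the spectral theorem and (G).

**Chain rule.** Let $a$ be regular. Let $\Phi$ be smooth near a compact interval containing $0$ and the values of $a$, with $\Phi(0)=0$. Then $\Phi(a)$ is regular and
$$\Box\Phi(a)=\Phi'(a)\Box a-\Phi''(a)\Gamma(a).\tag{3}$$

To check this, we may assume that $\Phi$ is smooth and Lipschitz on $\mathbb R$. Then $\Phi(a_{s+\delta})=\Phi(a_s+\delta\,\partial_sa_s)+o(\delta)$ in $L^2$, so dominated convergence gives $\partial_s\Phi(a)=\Phi'(a)\partial_sa$. For $\psi$ in the dense subspace $W^{1,2}\cap L^\infty$ of $W^{1,2}$,
$$\int\Gamma(\Phi(a),\psi)\,d\mu=\int\big[\Gamma(a,\Phi'(a)\psi)-\psi\,\Phi''(a)\Gamma(a)\big]d\mu=-\int\big[\Phi'(a)\Delta a+\Phi''(a)\Gamma(a)\big]\psi\,d\mu .$$
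The last bracket lies in $L^2$, because $\Gamma(a)\in L^1\cap L^\infty$. So $\Phi(a)\in D(\Delta)$, and this bracket equals $\Delta\Phi(a)$. The other requirements of regularity are immediate.

## 3. Proof of Theorem 1

Let $f\ge0$ be Lipschitz with bounded support, and let $m$ be a constant with $1+f\le e^m$. Put
$$w_s=\log(1+H_sf),\qquad J(s)=\int_0^se^{-2K\sigma}\,d\sigma .$$
By (3), $w$ is regular and $\Box w=\Gamma(w)$.

**Step 1: a supersolution.** Fix $\lambda\in(0,1)$, and define $r=r(s)\in[0,s]$ by $J(r)=\lambda J(s)$. Then $r'=\lambda e^{-2K(s-r)}$. Set
$$z_s=\lambda H_{s-r}\,w_r .$$
By (2) and (G), $z$ is regular and
$$\Box z=\lambda r'\,H_{s-r}\big((\Box w)_r\big)=\lambda^2e^{-2K(s-r)}H_{s-r}\Gamma(w_r)\ \ge\ \Gamma(z).$$
By (3), the regular curve $y=e^z-1$ therefore satisfies $\Box y=e^z(\Box z-\Gamma(z))\ge0$.

**Step 2: comparison.** By (2), $\partial_s(H_{t-s}y_s)=H_{t-s}\Box y_s\ge0$ for $0<s<t$. Hence $y_t\ge H_ty_0$.

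Put $c=e^{-(1-\lambda)m}\le1$. Since $(1+f)^\lambda\ge c(1+f)$, we have $y_0-cf\ge c-1$, and $H_t$ preserves this lower bound. Thus
$$e^{z_t}\ge1+H_ty_0\ge c\,(1+H_tf)=c\,e^{w_t}.$$
Taking logarithms, and writing $r=r(t)$, we obtain
$$\lambda\,(m-H_{t-r}w_r)\le m-w_t .$$

**Step 3: differentiation.** Every $r\in(0,t)$ arises in this way, from $\lambda=J(r)/J(t)$. Hence
$$J(r)\,(m-H_{t-r}w_r)\le J(t)\,(m-w_t)\qquad(0<r\le t),$$
with equality at $r=t$. So the left derivative in $r$ of the left side is nonnegative at $r=t$. By (2), the left derivative of $H_{t-r}w_r$ there is $(\Box w)_t=\Gamma(w_t)$. Therefore
$$J'(t)(m-w_t)-J(t)\Gamma(w_t)\ge0 .$$
Since $J(t)/J'(t)=I(t)$, this reads
$$I(t)\,\Gamma(w_t)\le m-w_t\qquad\mu\text{-a.e.}\tag{4}$$
This is Hamilton's estimate for $1+H_tf$.

**Step 4: general data.** We may assume $M=1$. Choose Lipschitz functions $f_n$ with bounded support such that $0\le f_n\le1$ and $f_n\to u_0$ a.e. For instance, approximate $u_0\mathbf 1_{B(x_0,n)}$ within $2^{-n}$ in $L^1$ and truncate. For every ball $B$, dominated convergence gives
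$$\int_B|H_tf_n-u|\,d\mu\le\int_X|f_n-u_0|\,H_t\mathbf 1_B\,d\mu\longrightarrow0 .$$
After passing to a subsequence, $H_tf_n\to u$ a.e.

Apply (4) with $f=nf_n$ and $m=\log(n+2)$, and put
$$v_n=\sqrt{m-w_t}=\Big(\log\frac{n+2}{1+nH_tf_n}\Big)^{1/2}.$$
Each $v_n$ is bounded away from $0$. So $v_n-\sqrt m\in W^{1,2}\cap L^\infty$, and (4) says that
$$|\nabla v_n|\le L:=\frac1{2\sqrt{I(t)}} .$$
By (SL) we may take each $v_n$ to be $L$-Lipschitz.

The $v_n$ converge to $\sqrt{\log(1/u)}$ a.e., hence on a dense set. The limit is finite at some point, since $u$ is not a.e. zero. So the $v_n$ converge everywhere to an $L$-Lipschitz function $v$. Thus $e^{-v^2}$ is a positive Lipschitz representative of $u$, and
$$|\nabla\log u|^2=4v^2|\nabla v|^2\le\frac{v^2}{I(t)}=\frac{\log(1/u)}{I(t)} .\qquad\blacksquare$$

## 4. Entropy monotonicity

Theorem 1 used the scale factors $\lambda<1$. The factors $\lambda>1$ give the second result of Jiang and Zhang [JZ, Theorem 1.3]. On manifolds it is due to Ni [Ni]. Noncompact RCD versions, which we do not treat, are in [KL, Br].

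The definition of $RCD^*(0,N)$ in [JZ] replaces (G) by
$$\Gamma(H_ha)+\frac{2h}{N}(\Delta H_ha)^2\le H_h\Gamma(a).\tag{5}$$

**Theorem 2.** *Let $X$ be a compact $RCD^*(0,N)$ space with $1\le N\le\infty$. Let $u_t=H_tu_0$, where $0\le u_0\in L^\infty$ is not a.e. zero.*

*(i) The function $\mathcal W_\infty=\int|\nabla\log u_t|^2u_t\,d\mu$ is nonincreasing for $t>0$.*

*(ii) If $N<\infty$ and $\tau=t+\tau_0$ with $\tau_0\ge0$, then the same holds for*
$$\mathcal W_N=\int\Big(\tau|\nabla\log u_t|^2-\log u_t-\frac N2\log(4\pi\tau)-N\Big)u_t\,d\mu .$$

*Proof.* Constants now belong to $D(\Delta)$. So $H_t1=1$, $\int\Delta a\,d\mu=0$, and $\int u_t\,d\mu$ is constant. Moreover, (3) no longer needs any condition on $\Phi$ at $0$.

By Theorem 1 and compactness, each $u_t$ is Lipschitz and has a positive lower bound, which persists at later times. So $w=\log u$ is regular from any positive time on, and
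$$\Box w=\Gamma(w),\qquad\int u\,\partial_tw\,d\mu=0,\qquad\int u\,\Delta w\,d\mu=-\int u\,\Gamma(w)\,d\mu .$$
For any regular curve $z$, integrating (3) gives
$$\frac d{dt}\int e^z\,d\mu=\int e^z\big(\Box z-\Gamma(z)\big)\,d\mu .\tag{6}$$

(i) Fix $h>0$ and let $z_t=H_hw_t$. Then $\Box z=H_h\Gamma(w)\ge\Gamma(z)$. By (6),
$$\frac1h\int\big(e^{H_hw_t}-e^{w_t}\big)\,d\mu$$
is nondecreasing in $t$. So is its limit as $h\downarrow0$, which is $\int u\,\Delta w\,d\mu=-\mathcal W_\infty$.

(ii) Use $\tau$ as the time variable of $u$ and $w$. For $\lambda>1$ put
$$z_\tau=\lambda H_{(\lambda-1)\tau}\,w_{\lambda\tau}.$$
By (2) and (5),
$$\begin{aligned}\Box z&=2(\lambda-1)\Delta z+\lambda^2H_{(\lambda-1)\tau}\Gamma(w_{\lambda\tau})\\&\ge\Gamma(z)+2(\lambda-1)\Big(\Delta z+\frac\tau N(\Delta z)^2\Big)\ \ge\ \Gamma(z)-\frac{N(\lambda-1)}{2\tau}.\end{aligned}$$
By (6), the function
$$F_\lambda(\tau)=(4\pi\tau)^{N(\lambda-1)/2}\int e^{z_\tau}\,d\mu$$
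is nondecreasing in $\tau$, while $F_1=\int u\,d\mu$ is constant. So the limit of $(F_\lambda-F_1)/(\lambda-1)$ as $\lambda\downarrow1$ is nondecreasing in $\tau$. By (2), this limit equals
$$\int u\Big(\frac N2\log(4\pi\tau)+w+\tau\Delta w+\tau\,\partial_\tau w\Big)d\mu=-\mathcal W_N-N\int u\,d\mu .\qquad\blacksquare$$
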